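\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}

\title{Vanishing of $\ell^p$-cohomology below the rank\\ for mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

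\begin{document}
\maketitle

\begin{abstract}
We study Gromov's question on $L^p$-cohomology and rank for the mapping class group of a surface of genus $g$ with $n$ punctures, whose rank is $r=3g-3+n$. For $1\le p\le 2$, its $\ell^p$-cohomology vanishes in all degrees below $r$ and is Hausdorff in degree $r$. For $2\le p<\infty$, it is nonzero in degree $r$ and vanishes above. When $g\ge1$, it vanishes below degree $2g-2+n$ for every $1<p<\infty$. In genus at most one, and for the closed surface of genus two, the cohomology is Hausdorff and concentrated in degree $r$ for every $1<p<\infty$. The proofs use a Stanley--Reisner relation satisfied asymptotically by averages of Dehn twists, and plurisubharmonic weights on Teichm\"uller space built from a Monge--Amp\`ere equation.

\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20F65, 20J06, 32G15, 32W20, 57K20.

\vspace*{2mm}\noindent Keywords and Phrases: $\ell^p$-cohomology, mapping class groups, curve complex, Teichm\"uller space, plurisubharmonic functions.
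\end{abstract}

\section*{Introduction}

The $L^p$-cohomology of a locally compact group is its continuous cohomology with coefficients in the regular representation on $L^p$. For each $1<p<\infty$ it is a quasi-isometry invariant, as a graded topological vector space \cite{BR1}. Gromov predicted that it detects the rank of a semisimple group \cite{Gr93}. Following \cite{LN}, we split his prediction into three parts.

\begin{ques}\label{Q}
Let $G$ be a group of rank $r$.\\
$(1)$ Is its $L^p$-cohomology zero in degrees less than $r$, for every $1<p<\infty$?\\
$(2)$ Is it nonzero in degree $r$, at least for large $p$?\\
$(3)$ Is it Hausdorff in degree $r$?
\end{ques}

For semisimple Lie groups the three answers are now known. Vanishing in degree $1$ is due to Pansu; see also \cite{BFGM,CT}. L\'opez Neumann treated degree $2$ for most groups of rank at least $3$, with $p$ large in the real case \cite{LN}. Stern obtained all degrees for $1<p\le2$ \cite{St}. Bader, Bader, Bader and Sauer then proved $(1)$ and $(3)$ for every $p$ \cite{BBBS}. Part $(2)$ is a theorem of Bourdon and R\'emy \cite{BR2}. All these proofs use the structure of an algebraic group, and it is natural to ask how much of the phenomenon belongs to higher rank geometry itself.

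Mapping class groups are the standard test case. Let $S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures. The \emph{rank} of $\Mod(S_{g,n})$ is $r=3g-3+n$. This is the largest rank of a free abelian subgroup, and also the largest dimension of a quasi-flat \cite{BM}. The $\ell^2$-Betti numbers are nonzero exactly in degree $r$, by the work of Gromov \cite{Gr91} and McMullen \cite{Mc} on K\"ahler hyperbolicity (see \cite{Ki}). That result concerns reduced cohomology and only the exponent $p=2$. In a related direction, Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau used Dehn twists to prove vanishing of homology growth in the connectivity range of the curve complex \cite{ABFG}. Our main result is the following. Cohomology is always unreduced.

\begin{thm}\label{main} (see Theorems \ref{allp}, \ref{smallp} and Proposition \ref{top} in the text)
Let $\G=\Mod(S_{g,n})$ with $r=3g-3+n\ge1$.\\
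$(a)$ For $1\le p\le2$, we have $H^k(\G,\ell^p\G)=0$ for all $k<r$, and $H^r(\G,\ell^p\G)$ is Hausdorff.\\
$(b)$ For $2\le p<\infty$, we have $H^r(\G,\ell^p\G)\ne0$, and $H^k(\G,\ell^p\G)=0$ for all $k>r$.\\
$(c)$ Put $\nu=\min\{r,\,2g-2+n\}$. For every $1<p<\infty$, we have $H^k(\G,\ell^p\G)=0$ for all $k<\nu$, and $H^\nu(\G,\ell^p\G)$ is Hausdorff.
\end{thm}

In low genus we obtain a complete answer to Question \ref{Q}. By quasi-isometric invariance it also covers the braid groups modulo their centers.

\begin{cor}\label{lowgenus}
Suppose that $g\le1$ or $(g,n)=(2,0)$. For every $1<p<\infty$,
\[
H^k(\G,\ell^p\G)\neq0\quad\text{if and only if}\quad k=r,
\]
and $H^r(\G,\ell^p\G)$ is Hausdorff.
\end{cor}

For the other surfaces the answer is not complete. When $p>2$, we decide neither vanishing in the degrees $2g-2+n\le k<r$ nor the Hausdorff property in degree $r$.

Let us describe the proofs. Part $(c)$ is algebraic. As in Mautner's phenomenon, we want to propagate vanishing along commuting elements, which here are Dehn twists. The obstacle is that twists have almost invariant vectors, so the average of many powers of a twist has norm one on $\ell^p\G$. However, the product of two such averages is small when the two curves cross. We adjoin these averages to the group ring as formal variables. In the limit they generate the Stanley--Reisner ring of the curve complex, which is commutative and can be localized. This reduces $(c)$ to showing that the curve complex remains highly acyclic when the vertices of a simplex are removed.

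The curve complex has homology well below degree $r$, so $(a)$ requires a different method. We show that every summable function on a net in Teichm\"uller space is dominated by a function $e^{-\phi}$ of comparable sum, with $\phi$ uniformly strictly plurisubharmonic. An $L^2$ estimate with a weight adapted to a given form then yields an $\ell^p$ estimate for that form. This is the pattern of Rubio de Francia's extrapolation \cite{RdF}. A second weight, built from the lengths of short curves, suppresses the thin part and brings us back to the group. Part $(b)$ follows from $(a)$, applied to all cut surfaces, and from Harer's duality.

Section 1 contains preliminaries. Section 2 proves the vanishing criterion for commuting elements, and Section 3 verifies its hypothesis for curve complexes. Section 4 constructs the plurisubharmonic weights, and Section 5 uses them to prove $(a)$. Section 6 treats the degrees at least equal to the rank.

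\tableofcontents

\section{Cohomology and mapping class groups}

In this section we fix notation and recall the facts about surfaces that we need. Coefficients are real, and $p'$ denotes the exponent conjugate to $p$.

\subsection{Acyclic complexes}

Let $\G$ be a group of type $FP_\infty$ over $\re$, and let $F_*\to\re$ be a resolution by finitely generated free $\re\G$-modules. The $\ell^p$-cohomology of $\G$ is computed by the complex of Banach spaces $\Hom_\G(F_*,\ell^p\G)$. We may view its elements as the linear forms on $F_*$ that are $p$-summable on the standard real basis.

\begin{defn}
A cochain complex of Banach spaces in nonnegative degrees is \emph{$\nu$-acyclic} if its cohomology vanishes in degrees less than $\nu$ and is Hausdorff in degree $\nu$. The group $\G$ is \emph{$\nu$-acyclic for $p$} if $\Hom_\G(F_*,\ell^p\G)$ is $\nu$-acyclic.
\end{defn}

For instance, being $1$-acyclic for some, or for every, $1\le p<\infty$ is the same as being non-amenable.

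\begin{lem}\label{basic}
$(i)$ Let $C^*\to D^*\to C^*$ be bounded chain maps whose composite is homotopic to the identity. If $D^*$ is $\nu$-acyclic, so is $C^*$.\\
$(ii)$ If $C^*$ has a bounded operator $h$ of degree $-1$ with $\|1-dh-hd\|\le1/2$ in each degree $k<\nu$, then $C^*$ is $\nu$-acyclic.\\
$(iii)$ For $1<p<\infty$, the group $\G$ is $\nu$-acyclic for $p$ if and only if $H_k(\G,\ell^{p'}\G)=0$ for $k<\nu$. In that case $H_k(\G,\ell^{p'}Y)=0$ for $k<\nu$ and every free $\G$-set $Y$.
\end{lem}

\begin{proof}
For $(i)$, the map $H^k(C^*)\to H^k(D^*)$ is continuous and injective.

For $(ii)$, let $|x|$ be the distance from $x\in C^k$ to $dC^{k-1}$. Applying the hypothesis to all elements of $x+dC^{k-1}$ gives $|x|\le\|h\|\,\|dx\|+|x|/2$. Hence for $k<\nu$ the map $d:C^k\to C^{k+1}$ has closed range, and its kernel is the closure of $dC^{k-1}$.

The equivalence in $(iii)$ is the closed range theorem. By the open mapping theorem, cycles then have fillings of comparable norm, and this property passes to $\ell^{p'}$-sums.
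\end{proof}

\subsection{Surfaces and curve complexes}

We regard the empty set as a simplex, and we grade simplices by their number of vertices. Thus, for a simplicial complex $L$, we write $\cc_k(L)$ for the augmented chains spanned by simplices with $k$ vertices, and $\hh_k(L)=\widetilde H_{k-1}(L)$. With this grading, $\hh_*(L*L')=\hh_*(L)\otimes\hh_*(L')$. If $\tau$ is a set of vertices, $L\setminus\tau$ is the full subcomplex on the remaining vertices.

Surfaces are orientable and of finite type, and each component has negative Euler characteristic. The curve complex $\CC(S)$ is the flag complex whose simplices are the multicurves. It is empty for $S_{0,3}$ and discrete for $S_{0,4}$ and $S_{1,1}$. If $S$ is disconnected, $\Mod(S)$ means the product of the mapping class groups of the components, and $\CC(S)$ is the join of their curve complexes.

We write $r(S)$ for the number of curves in a pants decomposition. Cutting along a multicurve $\s$ gives a surface $S_\s$ with $r(S_\s)=r(S)-|\s|$, and the link of $\s$ is $\CC(S_\s)$. Set
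\[
\nu(S)=-\chi(S)-\#\{\text{components of genus }0\}.
\]
For connected $S$ this is the number $\nu$ of Theorem \ref{main}. Cutting along one curve creates at most one more component of genus $0$, so
\begin{equation}\label{cut}
\nu(S_\s)\ge\nu(S)-|\s|.
\end{equation}

\begin{thm}[Harer \cite{Ha}]\label{harer}
Let $S=S_{g,n}$. Then $\hh_*(\CC(S))$ is concentrated in a single degree $e$, equal to $\nu(S)$ if $n\ge1$ and to $\nu(S)+1$ if $n=0$. Every torsion-free subgroup of finite index in $\Mod(S)$ is a duality group of dimension $2r(S)-e$, whose dualizing module over $\re$ is $\hh_e(\CC(S))$.
\end{thm}

The group $\Mod(S)$ has finitely many orbits of multicurves. The stabilizer of $\s$ is of type $FP_\infty$, and is quasi-isometric to $\ze^{|\s|}\times\Mod(S_\s)$ \cite[\S2]{BM}.

If two curves cross, the squares of their Dehn twists freely generate a free group. When the intersection number is at least $2$, this follows from \cite[Theorem 3.14]{FM}. When it is $1$, the squares act on the span of the two homology classes by the standard free generators of Sanov's subgroup of $\mathrm{SL}(2,\ze)$.

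\section{Averages of commuting elements}

This section proves a vanishing criterion that holds for all $1<p<\infty$. Its setting is as follows. A group $\G$ acts on a flag complex $L$ with finitely many orbits of simplices. All stabilizers of simplices, including $\G$ itself, are of type $FP_\infty$ over $\re$. Each vertex $c$ carries an element $t_c\in\G$, and $t_{\g c}=\g t_c\g^{-1}$. For distinct vertices $c,c'$, the elements $t_c,t_{c'}$ commute if $c,c'$ are adjacent, and freely generate a free group otherwise.

\begin{thm}\label{criterion}
Suppose that for all simplices $\s\subseteq\tau$ of $L$,
\[
\hh_k(\lk(\s)\setminus\tau)=0\qquad\text{for }k<\nu-|\s|.
\]
Then $\G$ is $\nu$-acyclic for every $1<p<\infty$.
\end{thm}

\subsection{An asymptotic relation}

For $t\in\G$ put $M_N(t)=\frac1N\sum_{j=1}^Nt^j\in\re\G$.

\begin{lem}\label{small}
If $a,b\in\G$ freely generate a free group, the norm of $M_N(a)M_N(b)$ on $\ell^p\G$ is at most $N^{-1/p'}+N^{-1/p}$.
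\end{lem}

\begin{proof}
We may assume $\G=\langle a,b\rangle$. Let $E$ be the set of reduced words beginning with $a^{\pm1}$, and let $\Pi$ be multiplication by $1_E$. The sets $a^j(\G\setminus E)$ are disjoint, so $\|M_N(a)(1-\Pi)\|\le N^{-1/p'}$. The sets $b^{-j}E$ are disjoint, so the adjoint of $\Pi M_N(b)$ has norm at most $N^{-1/p}$ on $\ell^{p'}\G$. Both averages are contractions, and the result follows.
\end{proof}

\subsection{The Stanley--Reisner ring}

Let $U$ be the real algebra with a generator $x_c$ for each vertex, and with relations $x_cx_{c'}=x_{c'}x_c$ for adjacent vertices. Let $A$ be its quotient by the relations $x_cx_{c'}=0$ for distinct non-adjacent vertices. The ring $A$ is commutative. We make $\re$ a $U$-module by $x_c\mapsto1$.

Consider the complex $K_k=U\otimes\cc_k(L)$, with differential
\[
\partial(u\otimes[c_1,\dots,c_k])=\sum_i(-1)^{i-1}u(1-x_{c_i})\otimes[c_1,\dots,\widehat{c_i},\dots,c_k].
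\]
It is a free resolution of $\re$. Indeed, in the variables $1-x_c$ it is the Koszul resolution of a partially commutative polynomial algebra \cite{Fr}. The case of infinitely many variables follows by a direct limit.

\begin{lem}\label{tor}
Under the hypothesis of Theorem \ref{criterion}, $\mathrm{Tor}^U_k(A,\re)=0$ for $k<\nu$.
\end{lem}

\begin{proof}
It suffices to prove that $A_{\mathfrak p}\otimes_UK_*$ is exact in these degrees for every prime ideal $\mathfrak p$ of $A$. The computation is similar to that for rank one local systems on toric complexes in \cite{PS}.

Let $\tau=\{c:1-x_c\in\mathfrak p\}$. For $c,c'\in\tau$, the product $x_cx_{c'}$ lies outside $\mathfrak p$, so it is nonzero. Hence the vertices of $\tau$ are pairwise adjacent, and $\tau$ is a simplex.

Filter the complex by the number of vertices of a simplex that lie in $\tau$. For $c\notin\tau$ the element $1-x_c$ is a unit of $A_{\mathfrak p}$. Divide each basis simplex by the product of these units over its vertices outside $\tau$. The associated graded complex then becomes
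\[
\bigoplus_{\s\subseteq\tau}A_{\mathfrak p}\otimes\cc_{*-|\s|}(\lk(\s)\setminus\tau),
\]
with the usual simplicial boundary. It is exact in degrees less than $\nu$ by hypothesis.
\end{proof}

\subsection{The vanishing criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
Form the skew group rings $R=U\rtimes\G$ and $\bar R=A\rtimes\G=R/J$. The two-sided ideal $J$ is generated by the products $x_cx_{c'}$ for distinct non-adjacent vertices.

The resolution $K_*$ is a complex of $R$-modules, and $K_k=R\otimes_{\re\G}\cc_k(L)$. Each $\cc_k(L)$ is of type $FP_\infty$ over $\re\G$, and $R$ is free over $\re\G$. Thus each $K_k$, and hence $\re$, is of type $FP_\infty$ over $R$. Fix a resolution $P_*\to\re$ by finitely generated free $R$-modules.

It is also a free resolution over $U$, so $\bar R\otimes_RP_*=A\otimes_UP_*$ computes $\mathrm{Tor}^U_*(A,\re)$. By Lemma \ref{tor}, this complex of free $\bar R$-modules has a contracting homotopy in degrees less than $\nu$. Lift it to $R$-linear maps $h:P_k\to P_{k+1}$. For $k<\nu$, the map
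\[
E_k=1-\partial h-h\partial:P_k\to P_k
\]
is a finite matrix with entries in $J$.

Let $\pi_N:R\to\re\G$ be the homomorphism which is the identity on $\G$ and sends $x_c$ to $M_N(t_c)$. It respects augmentations. Let $V_N$ be $\ell^p\G$, viewed as an $R$-module through $\pi_N$. A fixed element of $R$ has bounded norm on $V_N$ as $N\to\infty$. By Lemma \ref{small}, the norm of a fixed element of $J$ tends to zero. For large $N$ the matrices $E_k$ therefore act with norm at most $1/2$, and $\Hom_R(P_*,V_N)$ is $\nu$-acyclic by Lemma \ref{basic}$(ii)$.

Fix such an $N$. The comparison theorem for resolutions gives an $\re\G$-linear chain map $F_*\to P_*$. It also gives a chain map $P_*\to F_*$ that is $R$-linear through $\pi_N$. Their composite is homotopic to the identity of $F_*$. All the modules are finitely generated, over $\re\G$ or over $R$, so the induced maps
\[
\Hom_\G(F_*,\ell^p\G)\to\Hom_R(P_*,V_N)\to\Hom_\G(F_*,\ell^p\G)
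\]
are bounded. Lemma \ref{basic}$(i)$ finishes the proof.
\end{proof}

\section{Curve complexes with a simplex removed}

We now verify the hypothesis of Theorem \ref{criterion} for mapping class groups. The main step is to understand the effect of adding a puncture.

\subsection{Forgetting a puncture}

Let $S=S_{g,n}$ with $n\ge2$ and $(g,n)\ne(0,3)$, and let $\bar S$ be obtained by filling in a puncture $z$. A multicurve of $S$ has an image in $\CC(\bar S)$, obtained by discarding a peripheral curve and identifying parallel curves. We recall the description of the fibers of this map; see \cite{Ha} and \cite[\S7]{KLS}.

Give $\bar S$ a complete hyperbolic metric of finite area. For a multicurve $\eta$ of $\bar S$, let $T_\eta$ be the tree dual to its geodesic lifts in $\mathbb H^2$. For each parabolic fixed point of $\pi_1\bar S$, attach a \emph{leg}, that is, an edge with a single endpoint, to the complementary region that contains a horoball at that point. The multicurves of $S$ with image $\eta$ correspond to the vertices, edges and legs of $T_\eta$:
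\begin{itemize}
\item a vertex gives one curve over each curve of $\eta$;
\item an edge gives the union of the multicurves at its endpoints, which has two curves bounding an annulus that contains $z$;
\item a leg gives the multicurve at its endpoint, together with a curve enclosing $z$ and one other puncture. This last curve depends only on the parabolic point.
\end{itemize}
Deleting the curves over $c\in\eta$ corresponds to the collapsing map $T_\eta\to T_{\eta\setminus c}$. Consequently $\cc_*(\CC(S))$ is the total complex of a double complex. Its column over $\eta$ is the chain complex $C_1(T_\eta)\to C_0(T_\eta)$, shifted by $|\eta|$, where the boundary of a leg is its endpoint. The other differential is the alternating sum of the collapsing maps.

\begin{lem}\label{birman}
Let $\tau$ be a multicurve of $S$ with image $\bar\tau$. There is a family of subsets $\tau_e\subseteq\bar\tau$ such that
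\[
\hh_k(\CC(S)\setminus\tau)\simeq\bigoplus_e\hh_{k-1}(\CC(\bar S)\setminus\tau_e)\qquad\text{for all }k.
\]
\end{lem}

\begin{proof}
Put $T=T_{\bar\tau}$. Root it at a vertex $o$ which is equal to $\tau$, or is an endpoint of $\tau$ if $\tau$ is an edge or a leg. If $\tau$ is a leg, remove that leg from all the trees once and for all. For $c\in\bar\tau$, let $D_c$ be the set of vertices of $T$ whose curve over $c$ belongs to $\tau$. It is the preimage of one vertex, or of two adjacent vertices, of $T_{\{c\}}$. Thus it spans a subtree containing $o$. For $\zeta\subseteq\bar\tau$ put $D_\zeta=\bigcup_{c\in\zeta}D_c$.

In the double complex of $\CC(S)\setminus\tau$, the column over $\eta$ is the chain complex of a forest $T'_\eta$. This forest is obtained from $T_\eta$ by deleting the vertices that contain a curve of $\tau$, with their incident edges and legs. Let $\zeta=\eta\cap\bar\tau$. Collapsing to $T_\zeta$ identifies the components of $T'_\eta$, and their legs, with those of $T\setminus D_\zeta$.

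The set $D_\zeta$ is empty or spans a subtree. Hence each of these components corresponds to all of $\mathbb H^2$ or to a half-plane, and so has infinitely many legs. It follows that $H_0(T'_\eta)=0$. A $1$-cycle is determined by its coefficients on the legs, which are subject only to having sum zero on each component. Therefore $H_1(T'_\eta)$ is the space $Z(\zeta)$ of $1$-cycles of $T$ that avoid $D_\zeta$. The collapsing maps induce the inclusions between these spaces.

We construct a basis adapted to all the $Z(\zeta)$. Join the free ends of the legs of $T$ to a new vertex $\infty$. At each vertex of $T$, choose the first edge of a shortest path to $\infty$ among the paths that move away from $o$. The chosen edges form a spanning tree. Each unchosen edge or leg $e$ determines a fundamental cycle $z_e$. Let $v(e)$ be the endpoint of $e$ in $T$ nearest to $o$.

A path moving away from $o$ never enters $D_\zeta$ from outside. Thus the spanning tree restricts to a spanning tree of the graph with $D_\zeta$ deleted. So $Z(\zeta)$ has as a basis the cycles $z_e$ with $v(e)\notin D_\zeta$. Put
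\[
\tau_e=\{c\in\bar\tau:v(e)\in D_c\}.
\]
Then $z_e$ occurs over $\eta$ exactly when $\eta\cap\tau_e=\emptyset$. The homology of the columns is therefore the complex $\bigoplus_e\cc_{*-1}(\CC(\bar S)\setminus\tau_e)$. It lies in a single row, which proves the lemma.
\end{proof}

\subsection{Vanishing for all exponents}

\begin{prop}\label{deleted}
For every surface $S$ and multicurve $\tau$, we have $\hh_k(\CC(S)\setminus\tau)=0$ for $k<\nu(S)$.
\end{prop}

\begin{proof}
The statement for a disconnected surface follows from the statement for its components by the join formula. For connected $S=S_{g,n}$ we use induction on $r(S)$, and then on $|\tau|$.

There is nothing to prove for $S_{0,3}$. For $S_{1,1}$ the assertion is that $\CC(S)\setminus\tau$ is nonempty. For the other surfaces with $n\ge2$, apply Lemma \ref{birman}, noting that $\nu(S)=\nu(\bar S)+1$.

There remains the case $g\ge2$ and $n\le1$. If $\tau$ is empty, use Theorem \ref{harer}. Otherwise write $\tau=\tau'\sqcup\{c\}$. Adding the vertex $c$ attaches a cone over its link, which gives an exact sequence
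\[
\hh_k(\CC(S_c)\setminus\tau')\to\hh_k(\CC(S)\setminus\tau)\to\hh_k(\CC(S)\setminus\tau').
\]
No component of $S_c$ has genus $0$, so $\nu(S_c)=\nu(S)$. Both outer terms vanish for $k<\nu(S)$ by induction.
\end{proof}

\begin{thm}\label{allp}
For every surface $S$ and every $1<p<\infty$, the group $\Mod(S)$ is $\nu(S)$-acyclic for $p$.
\end{thm}

\begin{proof}
Apply Theorem \ref{criterion} to $L=\CC(S)$, with $t_c$ the square of the Dehn twist about $c$. Its hypothesis follows from Proposition \ref{deleted} for $S_\s$ and from \eqref{cut}.
\end{proof}

\section{Plurisubharmonic weights}

In this section $(X,\om)$ is a complete connected K\"ahler manifold of complex dimension $m\ge2$, subject to two assumptions. First, $\om$ has a smooth bounded primitive. Second, $X$ has \emph{uniform charts}: each point is the center of a holomorphically embedded unit ball of $\mathbb C^m$ on which $\om$ is comparable to the Euclidean form, with a constant independent of the point.

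Choose a fine separated net $(x_i)$, and write $B_i(s)$ for the ball of radius $s$ in the chart centered at $x_i$. We may assume that the $B_i(1/4)$ cover $X$. The cover by the $B_i(1)$ has bounded multiplicity. By Cauchy's estimates, the transition maps have uniformly bounded derivatives on the balls $B_i(s)$, for each $s<1$. Smoothing a distance function with a partition of unity gives a smooth exhaustion $\rho$ with $dd^c\rho$ bounded. Our convention is $dd^c=i\partial\bar\partial$.

\begin{thm}\label{weights}
There is $C_0\ge1$ with the following property. For every nonzero summable sequence $a_i\ge0$, there is a smooth function $\phi$ on $X$ such that
\[
C_0^{-1}\om\le dd^c\phi\le C_0\om,\qquad|d\phi|\le C_0,\qquad e^{-\phi(x_i)}\ge a_i,\qquad\sum_ie^{-\phi(x_i)}\le C_0\sum_ia_i.
\]
\end{thm}

\subsection{A Poincar\'e inequality}

For a real $1$-form $\xi$, put $\xi^c=\frac i2(\xi^{0,1}-\xi^{1,0})$, so that $(du)^c=d^cu$. If $\Xi$ is a positive $(m-1,m-1)$-form, the pairing $\xi_1\wedge\xi_2^c\wedge\Xi$ is symmetric and positive semidefinite at each point. By assumption we can write $\om=d(\lambda^c)$ with $\lambda\wedge\lambda^c\le\Lambda\om$ for a constant $\Lambda$.

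The next lemma is modeled on B\l ocki's inequality \cite{Bl}, with a bounded primitive in place of a bounded potential.

\begin{lem}\label{poincare}
Let $\Omega\Subset X$ have smooth boundary, and let $u\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$. Suppose that $T=\e\om+dd^cu\ge0$ for some $\e>0$. Put $w=\max(-u,0)$ and
\[
I_j=\int_\Omega w^{m+1-j}\,T^j\wedge\om^{m-j}.
\]
Then $I_j\le CI_{j+1}$ for $0\le j<m$, where $C$ depends only on $m$ and $\Lambda$.
\end{lem}

\begin{proof}
Put $a=m+1-j\ge2$ and $\Xi=T^j\wedge\om^{m-j-1}$. The form $\Xi$ is closed and positive. Stokes' formula and the Cauchy--Schwarz inequality give
\[
I_j=-a\int w^{a-1}dw\wedge\lambda^c\wedge\Xi\le a(\Lambda I_j)^{1/2}\Big(\int w^{a-2}dw\wedge d^cw\wedge\Xi\Big)^{1/2}.
\]
By Stokes' formula again, the last integral equals $\frac1{a-1}\int w^{a-1}dd^cu\wedge\Xi$. This is at most $I_{j+1}/(a-1)$.
\end{proof}

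\subsection{Plurisubharmonic minorants}

We use the following theorem of Guan and Li \cite[Theorem 1.1]{GL}. Let $\Omega\Subset X$ have smooth boundary, and let $F(x,t)$ be a smooth positive function on $\overline\Omega\times\re$. Consider the problem
\[
(\e\om+dd^cu)^m=F(x,u)\,\om^m,\qquad\e\om+dd^cu>0,\qquad u|_{\partial\Omega}=0.
\]
It has a solution in $C^\infty(\overline\Omega)$ as soon as it has a smooth subsolution, meaning a function that satisfies the same conditions with $\ge$ in the equation. No pseudoconvexity of $\Omega$ is required.

\begin{prop}\label{minorant}
There are $c,C>0$ with the following property. Let $f,h\ge0$ be smooth and compactly supported, with $dd^cf\ge-h\om$. Then there is $v\in L^{m+1}(X)$ such that
\[
v\le-f,\qquad dd^cv\ge c|v|\om,\qquad\int|v|^{m+1}\om^m\le C\int fh^m\om^m.
\]
\end{prop}

\begin{proof}
Since $|v|=-v$, the second condition is linear in $v$, and we can argue by duality. Solving a Monge--Amp\`ere equation adapted to the test form is an idea of Chiose \cite{Ch}, which we use in the form given by Popovici \cite{Po}.

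Put $G=\int fh^m\om^m$. For a smooth, compactly supported, positive $(m-1,m-1)$-form $\Theta$, put
\[
L_\Theta(v)=\int v\,(dd^c\Theta+c\,\Theta\wedge\om).
\]
We first show that, for suitable $c,c'>0$ depending only on $m$ and $\Lambda$, each $\Theta$ admits some $v\le-f$ in $L^{m+1}$ with
\begin{equation}\label{dual}
\Psi(v,\Theta):=L_\Theta(v)-c'\int|v|^{m+1}\om^m+3cG\ge0.
\end{equation}

\emph{Step 1: the equation.} Write $\Theta\wedge\om=\theta\,\om^m$, and fix $0<\e<1$. On $\Omega=\{\rho<R\}$, where $R$ is a large regular value, consider
\[
T^m=\Big(e^{\e u}\theta+4^{-m}(h+\e)^me^{\beta(u+f)}\Big)\om^m,\qquad T=\e\om+dd^cu>0,\qquad u|_{\partial\Omega}=0.
\]
Choose $\delta>0$ with $\delta\,dd^c\rho\ge-\frac\e2\om$. For $u=\delta(\rho-R)$, the left side is at least $(\e/2)^m\om^m$. Away from the supports of $\theta,f,h$, the right side is at most $(\e/4)^m\om^m$. On these supports it tends to zero as $R\to\infty$, uniformly in $\beta\ge1$. So we have a subsolution for large $R$.

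Fix such an $R$, with $\Omega$ containing the supports of $\Theta,f,h$. Then fix $\beta\ge1/\e$ with $\int_\Omega(h+\e)^m\om^m\le\e\beta$. Let $u$ be a solution, and define $w$ and $I_j$ as in Lemma \ref{poincare}.

At an interior maximum of $u+f$ we have $T\le(h+\e)\om$, and hence $e^{\beta(u+f)}\le4^m$. Since $u+f=0$ on the boundary, we get on all of $\Omega$
\begin{equation}\label{maxpr}
e^{\beta(u+f)}\le4^m,\qquad u\le-f+2m\e.
\end{equation}
Put $A=\int we^{\e u}\theta\,\om^m$. We have $w\le f+\max(-u-f,0)$, and $se^{-\beta s}\le1/\beta$ for $s\ge0$. Together with \eqref{maxpr}, this gives
\begin{equation}\label{energy}
I_m\le A+G_\e,\qquad G_\e:=\int f(h+\e)^m\om^m+\e.
\end{equation}
Note that $G_\e\to G$ as $\e\to0$.

\emph{Step 2: the estimate.} At each point,
\[
\frac{\Theta\wedge T}{\om^m}\cdot\frac{T^{m-1}\wedge\om}{\om^m}\ge\frac{\theta}{m}\cdot\frac{T^m}{\om^m}.
\]
Indeed, after diagonalizing $T$ with respect to $\om$, this is the inequality $(\sum\theta_it_i)(\sum t_i^{-1})\ge\sum\theta_i$ for $\theta_i\ge0$ and $t_i>0$. Where $w>0$, the right side is at least $(e^{\e u}\theta)^2/m$. The Cauchy--Schwarz inequality, Lemma \ref{poincare} and \eqref{energy} therefore give
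\[
A^2\le mI_{m-1}\int\Theta\wedge T\le C_1(A+G_\e)\int\Theta\wedge T,
\]
with $C_1=C_1(m,\Lambda)$. Set $c=1/(2C_1)$. Then $\int\Theta\wedge T\ge2c(A-G_\e)$. Using \eqref{energy} and Lemma \ref{poincare} once more, we obtain
\begin{equation}\label{coercive}
\int\Theta\wedge T-cA\ge cI_m-3cG_\e\ge c'\int w^{m+1}\om^m-3cG_\e.
\end{equation}

Now let $\e\to0$ with $\Theta$ fixed, extending $w$ by zero outside $\Omega$. By \eqref{maxpr} we have $0\le u+w\le2m\e$, so
\[
\int\Theta\wedge T=-\int w\,dd^c\Theta+O(\e).
\]
Thus \eqref{coercive} shows that $w$ stays bounded in $L^{m+1}$. Consequently
\[
0\le\int w\theta\,\om^m-A\le\e\int w^2\theta\,\om^m=O(\e).
\]
Any weak limit $v$ of $-w$ satisfies $v\le-f$ by \eqref{maxpr}, and satisfies \eqref{dual} by \eqref{coercive}.

\emph{Step 3: one function for all test forms.} Let $\mathcal K=\{v\in L^{m+1}:v\le-f\}$. The function $\Psi$ is concave in $v$ and affine in $\Theta$. For $s>0$, the sets $\{v\in\mathcal K:\Psi(v,\Theta)\ge-s\}$ are closed, bounded and convex, hence weakly compact.

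These sets have the finite intersection property. Otherwise there would be $s>0$ and $\Theta_1,\dots,\Theta_l$ for which they have no common point. Separating convex sets in $\re^l$ would then give a convex combination $\Theta$ of the $\Theta_j$ with $\sup_{\mathcal K}\Psi(\cdot,\Theta)\le-s$, contrary to \eqref{dual}.

Hence a single $v\in\mathcal K$ satisfies \eqref{dual} for all $\Theta$. Taking $\Theta=0$ gives the bound on its norm. Replacing $\Theta$ by $t\Theta$ and letting $t\to\infty$ gives $L_\Theta(v)\ge0$. This says that $dd^cv+cv\om$ is a positive current.
\end{proof}

\subsection{Regularization}

It remains to smooth the function $-\log(-v)$. We glue local convolutions, as in \cite{BK}.

\begin{proof}[Proof of Theorem \ref{weights}]
Put $b_i=a_i^{1/(m+1)}$. Let $\chi_i$ be a standard cutoff supported in $B_i(3/4)$ and equal to $1$ on $B_i(1/2)$. Let $\chi_i'$ be one supported in $B_i(7/8)$ and equal to $1$ on $B_i(3/4)$. Apply Proposition \ref{minorant} to the partial sums of $f=\sum b_i\chi_i$ and $h=C\sum b_i\chi'_i$, and take a weak limit. We obtain a plurisubharmonic function $v\le0$ with
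\begin{equation}\label{v}
dd^cv\ge c|v|\om,\qquad v\le-b_i\text{ on }B_i(1/2),\qquad\int|v|^{m+1}\om^m\le C\sum a_i.
\end{equation}
By the maximum principle, $v<0$ everywhere.

Let $v_i$ be the convolution of $v$, in the $i$-th chart, with a smooth radial probability density supported in $\{\delta/2\le|z|\le\delta\}$. Put $\phi_i=-\log(-v_i)$ on $B_i(1/2)$. Comparing $\om$ with the Euclidean form and convolving gives $dd^cv_i\ge c_1|v_i|\om$. Hence $dd^c\phi_i\ge c_1\om$, with $c_1>0$ independent of $\delta$.

We claim that $\phi_i-\phi_j\to0$ on $B_i(1/2)\cap B_j(1/2)$ as $\delta\to0$, uniformly in $i,j$ and $v$. Fix $x\in B_i(1/2)$, and let $M(s)<0$ be the supremum of $v$ on the Euclidean ball of radius $s\le1/4$ about $x$. It is nondecreasing and convex in $\log s$. For fixed $K\ge1$, therefore,
\[
0\le M(Ks)-M(s)\le\frac{\log K}{\log(1/4s)}\,|M(s)|.
\]
So $M(Ks)/M(s)\to1$ uniformly as $s\to0$.

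Let $\mu(s)$ be the mean of $v$ on the sphere of radius $s$. Harnack's inequality, applied to the Poisson integral of $M(s)-v$, gives
\[
0\le M(s)-\mu(s)\le C\big(M(s)-M(s/2)\big).
\]
Thus $\mu(s)/M(s)\to1$, and so $v_i(x)/M(\delta)\to1$. Small balls about $x$ in two charts are nested up to a fixed factor $K$. The claim follows.

Choose $\kappa>0$ with $\kappa\,dd^c|z|^2\le c_1\om/2$ in every chart. Fix $\delta$ so small that $|\phi_i-\phi_j|\le\kappa/100$ and $|\mu(s)|\le2|v_i(x)|$ for $\delta/2\le s\le\delta$. Differentiating the convolution kernel then bounds the first two derivatives of $v_i$ by $C|v_i|$. So the first two derivatives of $\phi_i$ are uniformly bounded.

Put $\widetilde\phi_i=\phi_i-\kappa|z|^2$ on $B_i(1/2)$. If $x\in B_j(1/4)$ and $x\in B_i(1/2)\setminus B_i(2/5)$, then
\[
\widetilde\phi_j(x)>\widetilde\phi_i(x)+\kappa/20.
\]
Hence the regularized maximum $\widetilde\phi$ of the $\widetilde\phi_i$, with parameter $\kappa/100$, is smooth on $X$ \cite[I.5.18]{De}. It satisfies $dd^c\widetilde\phi\ge c_1\om/2$, has uniformly bounded first two derivatives, and stays at bounded distance from each $\phi_i$. Finally, \eqref{v} gives
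\[
a_i\le e^{-(m+1)\phi_i(x_i)}\le C\int_{B_i(1)}|v|^{m+1}\om^m.
\]
So $\phi=(m+1)\widetilde\phi-C$ has the required properties.
\end{proof}

\section{Vanishing below the rank for $p\le2$}

We first turn the weights into a vanishing theorem on $X$, keeping the notation of Section 4. We then transfer it from Teichm\"uller space to the mapping class group.

\subsection{Weighted cohomology}

The following lemma is a de Rham form of the estimates of Akizuki--Nakano and Donnelly--Fefferman \cite{De,DF}.

\begin{lem}\label{L2}
Let $\Phi,\vartheta$ be smooth functions such that $\om'=dd^c\Phi$ is a complete K\"ahler metric and $|d\vartheta|_{\om'}\le1$. Let $\|\cdot\|$ be the $L^2$ norm for the metric $\om'$ and the weight $e^{\Phi-\vartheta}$. If $\alpha$ has degree $k<m$ and $\|\alpha\|,\|d\alpha\|<\infty$, then
\[
\alpha=d\beta+\alpha',\qquad\|\beta\|\le2\|\alpha\|,\qquad\|\alpha'\|\le2\|d\alpha\|.
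\]
\end{lem}

\begin{proof}
Suppose first that $\vartheta=0$. Let $\delta=e^{-\Phi}d^*e^\Phi$ be the adjoint of $d$, let $\Delta=d\delta+\delta d$, and let $L=\om'\wedge\cdot\,$. The K\"ahler identity $[L,d^*]=2d^c$ gives $[L,\delta]=2(d^c+d^c\Phi\wedge\cdot\,)$. Hence $[L,\Delta]=2L$.

Taking adjoints, we see that $\Delta$ commutes with $B=L^*L$. In degree $k<m$, the operator $B$ is a pointwise operator with constant positive eigenvalues. For smooth compactly supported $\alpha$, put $\xi=B^{-1/2}\alpha$. Then
\[
0\le\langle\Delta L\xi,L\xi\rangle=\langle(\Delta-2)\xi,B\xi\rangle=\|d\alpha\|^2+\|\delta\alpha\|^2-2\|\alpha\|^2.
\]

For general $\vartheta$, apply this inequality to $e^{-\vartheta/2}\alpha$. With the norm and adjoint now taken for the weight $e^{\Phi-\vartheta}$, we get
\[
(\|d\alpha\|^2+\|\delta\alpha\|^2)^{1/2}\ge(\sqrt2-\tfrac12)\|\alpha\|.
\]
By completeness this holds on the common domain of $d$ and $\delta$ \cite[VIII.3]{De}.

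Let $\alpha'$ be the component of $\alpha$ orthogonal to the closed forms. Then $\delta\alpha'=0$, which gives the bound on $\alpha'$. The usual Hilbert space argument \cite[VIII.1]{De} gives the primitive $\beta$ of $\alpha-\alpha'$.
\end{proof}

For a smooth function $\psi$ and a locally square integrable form $\alpha$, put
\[
|\alpha|_i=\|e^\psi\alpha\|_{L^2(B_i(1/4))},\qquad\|\alpha\|_{p,\psi}=\Big(\sum_i|\alpha|_i^p\Big)^{1/p}.
\]
Let $\EE^*_{p,\psi}$ be the complex of forms for which $\|\alpha\|_{p,\psi}+\|d\alpha\|_{p,\psi}$ is finite, with this norm.

\begin{prop}\label{extrap}
There is $\e_0>0$ with the following property. If $dd^c\psi$ is bounded and $dd^c\psi\ge-\e_0\om$, then $\EE^*_{p,\psi}$ is $m$-acyclic for every $1\le p\le2$.
\end{prop}

\begin{proof}
Put $t=2/p-1\ge0$, $t_0=1/(2C_0^3)$ and $\e_0=t_0/(4C_0)$. Let $\alpha\in\EE^k_{p,\psi}$ be nonzero, with $k<m$, and let $s>0$. Apply Theorem \ref{weights} to
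\[
a_i=(|d\alpha|_i+s|\alpha|_i)^p,
\]
and put $\Sigma=\sum a_i$. Set
\[
\Phi=(t+t_0)\phi+2\psi,\qquad\vartheta=t_0\phi.
\]
Then $\frac{t_0}{2C_0}\om\le dd^c\Phi\le C\om$ and $|d\vartheta|_{dd^c\Phi}\le1$, so Lemma \ref{L2} applies. Its norm satisfies
\[
\|\xi\|^2\asymp\sum_ie^{t\phi(x_i)}|\xi|_i^2,
\]
with constants independent of $\alpha$ and $s$.

Since $e^{t\phi(x_i)}\le a_i^{-t}$ and $2/p-t=1$, we have
\[
\|d\alpha\|^2+s^2\|\alpha\|^2\le C\Sigma.
\]
In the other direction, H\"older's inequality gives, for every form $\xi$,
\[
\|\xi\|_{p,\psi}\le C\|\xi\|\Big(\sum_ie^{-\phi(x_i)}\Big)^{1/p-1/2}\le C\|\xi\|\,\Sigma^{1/p-1/2}.
\]
The decomposition $\alpha=d\beta+\alpha'$ of Lemma \ref{L2} therefore has $\beta\in\EE^{k-1}_{p,\psi}$, and
\[
\|\alpha'\|_{p,\psi}\le C\Sigma^{1/p}\le C\big(\|d\alpha\|_{p,\psi}+s\|\alpha\|_{p,\psi}\big).
\]
If $d\alpha=0$, then $\alpha'=0$, so the cohomology vanishes in degree $k$. Otherwise take $s=\|d\alpha\|_{p,\psi}/\|\alpha\|_{p,\psi}$. Then $d\alpha$ has a primitive of comparable norm. Hence $d$ has closed range in degree $k+1$.
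\end{proof}

\subsection{Teichm\"uller space}

Let $S$ be a surface with $r=r(S)\ge2$. Let $\G=\Mod(S)$, and let $\TT$ be the Teichm\"uller space, which has complex dimension $r$. Fix $x_0\in\TT$ and put $D(x)=d(x,\G x_0)$. We write $\ell_c$ for the hyperbolic length of a curve $c$. Fix a small $\ell_0>0$, so that curves of length at most $\ell_0$ are disjoint. We use the following facts, all of which pass to products.

\begin{enumerate}
\item[(T1)] The Teichm\"uller metric is comparable to a complete $\G$-invariant K\"ahler metric $\om$ that has a bounded primitive and finite covolume. The Bers embeddings provide uniform charts \cite{Mc}.

\item[(T2)] The functions $\log\ell_c$ are plurisubharmonic \cite{Wo}. The forms $d\log\ell_c$ and $dd^c\log\ell_c$ are bounded uniformly in $c$. The bounds follow from Cauchy's estimates, since $\ell_c$ extends to quasi-Fuchsian space as a holomorphic function with positive real part \cite{Mc}.

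\item[(T3)] We have $D\le C+C\sum_c\log^+(\ell_0/\ell_c)$. This follows from Minsky's product regions theorem \cite{Mi} and the cocompactness of the thick part.

\item[(T4)] Word length satisfies $|\g|\le Ce^{Cd(x_0,\g x_0)}$. This follows by comparing the distance formulas of Masur--Minsky \cite{MM} and Rafi \cite{Ra}, which differ by a logarithm in the annular terms.

\item[(T5)] There is an equivariant, augmentation preserving chain map $\kappa$ from the homogeneous bar resolution to $F_*$ such that the $\ell^1$ norm of $\kappa(\g_0,\dots,\g_k)$ is bounded, for each $k$, by a polynomial in $\max|\g_i^{-1}\g_j|$. Indeed, $\G$ is automatic \cite{Mo}, and coning along the combing defines $\kappa$ inductively with this bound; see \cite[\S10.2]{Ep}.
\end{enumerate}

\begin{lem}\label{psi}
For every $N>0$ there is a smooth $\G$-invariant function $\psi$ on $\TT$ such that $dd^c\psi$ is bounded, $dd^c\psi\ge-\e_0\om$, and $\psi+ND$ is bounded above.
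\end{lem}

\begin{proof}
Given $N',\e>0$, choose a smooth function $\chi$ on $\re$ that vanishes on $[0,\infty)$, has slope $N'$ near $-\infty$, and satisfies $0\le\chi'\le N'$ and $|\chi''|\le\e$. Put
\[
\psi=\sum_c\chi(\log(\ell_c/\ell_0)).
\]
The sum is locally finite, with at most $r$ nonzero terms at each point. We have
\[
dd^c\psi=\sum_c\big(\chi'\,dd^c\log\ell_c+\chi''\,d\log\ell_c\wedge d^c\log\ell_c\big).
\]
By (T2) this form is bounded, and is at least $-C\e\om$ with $C$ independent of $N'$. Take $\e$ small and, using (T3), take $N'$ large.
\end{proof}

\begin{thm}\label{smallp}
For every surface $S$ and every $1\le p\le2$, the group $\Mod(S)$ is $r(S)$-acyclic for $p$.
\end{thm}

\begin{proof}
For $r=0$ there is nothing to prove, and for $r=1$ the statement is non-amenability. Let $r\ge2$, and put $C^*=\Hom_\G(F_*,\ell^p\G)$. Take $\psi$ from Lemma \ref{psi}, with $N$ to be chosen. By Proposition \ref{extrap} and Lemma \ref{basic}$(i)$, it suffices to construct bounded chain maps
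\[
C^*\xrightarrow{\ W\ }\EE^*_{p,\psi}\xrightarrow{\ I\ }C^*
\]
whose composite is homotopic to the identity.

The functions $\max(0,1+D(x)-d(x,\g x_0))$, for $\g\in\G$, are $2$-Lipschitz and have sum at least $1$. Dividing by this sum gives an equivariant partition of unity $(f_\g)$. Define $W$ by Whitney forms:
\[
Wy=\sum_{\g_0,\dots,\g_k}y(\kappa(\g_0,\dots,\g_k))\,f_{\g_0}\,df_{\g_1}\wedge\dots\wedge df_{\g_k}.
\]
It commutes with $d$ because $\sum f_\g=1$.

We estimate $Wy$ on a ball of fixed radius about $x$. Only elements with $d(x,\g x_0)\le D(x)+C$ contribute. There are at most $Ce^{CD(x)}$ of them, because volumes of balls grow at most exponentially. By (T4), their mutual word distances are at most $Ce^{CD(x)}$. With (T5), this bounds $|Wy|$ on the ball by $\sum_e\mu_x(e)|y(e)|$. Here $e$ runs over the standard real basis of $F_k$, the weights $\mu_x(e)\ge0$ are equivariant, and
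\[
\sum_e\mu_x(e)\le Ce^{N D(x)}
\]
for a constant $N$ that does not involve $\psi$. We use this $N$, chosen to work for all $k\le2r$. By H\"older's inequality,
\[
\|Wy\|_{p,\psi}^p\le C\sum_e|y(e)|^p\int_\TT e^{p\psi+(p-1)ND}\mu_x(e)\,dx.
\]
By equivariance, each integral on the right is at most $C\int_{\G\backslash\TT}e^{p(\psi+ND)}dx$, which is finite. So $W$ is bounded.

Since $\TT$ is contractible, the smooth compactly supported currents on $\TT$, graded by dimension, form a resolution of $\re$ by $\G$-modules. Choose an equivariant, augmentation preserving chain map $\eta$ from $F_*$ to this resolution. Put $(I\alpha)(e)=\langle\eta(e),\alpha\rangle$. The currents $\eta(e)$ are translates of finitely many smooth compactly supported ones. Their supports have bounded overlap, and $\psi$ is bounded on the union of these supports. Hence $I$ is a bounded chain map.

Finally, $IW$ is the transpose of the equivariant, augmentation preserving chain map
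\[
F_*\to F_*,\qquad e\mapsto\sum\langle\eta(e),f_{\g_0}\,df_{\g_1}\wedge\dots\wedge df_{\g_k}\rangle\,\kappa(\g_0,\dots,\g_k),
\]
where each sum is finite. Such a map is homotopic to the identity over $\re\G$.
\end{proof}

\section{Cohomology in degrees at least the rank}

We finish by combining the previous results with Harer's duality. It converts vanishing below the rank for $p'$ into information at and above the rank for $p$.

\begin{prop}\label{top}
Let $S$ be connected, with $r=r(S)\ge1$, and let $1<p<\infty$. Suppose that $\Mod(S_\s)$ is $(r-|\s|)$-acyclic for $p'$, for every multicurve $\s$ including the empty one. Then the $\ell^p$-cohomology of $\Mod(S)$ is nonzero in degree $r$ and zero in all higher degrees.
\end{prop}

\begin{proof}
By quasi-isometric invariance, we may work with a torsion-free subgroup $\G$ of finite index in which the stabilizer $\G_\s$ of each multicurve fixes each of its curves. Put $V=\ell^p\G$. Theorem \ref{harer} gives
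\[
H^{2r-k}(\G,V)\simeq H_{k-e}(\G,\hh_e(\CC(S))\otimes V)\simeq H_k(\G,\cc_*(\CC(S))\otimes V).
\]
So there is a spectral sequence
\[
E^1_{s,t}=\bigoplus_{|\s|=s}H_t(\G_\s,V)\ \Longrightarrow\ H^{2r-s-t}(\G,V),\qquad0\le s\le r,
\]
where $\s$ runs over orbit representatives.

By Lemma \ref{basic}$(iii)$ and the Hochschild--Serre spectral sequence, the group $\ze^s\times\Mod(S_\s)$ is $(r-s)$-acyclic for $p'$. So is $\G_\s$, which is quasi-isometric to it. Applying Lemma \ref{basic}$(iii)$ again, we find that $E^1_{s,t}=0$ for $s+t<r$. This proves vanishing above degree $r$.

No differential enters the position $(r,0)$, since $s\le r$. The differentials leaving it land in total degree $r-1$, and so are zero. Hence $E^\infty_{r,0}=E^1_{r,0}$.

The stabilizer of a pants decomposition is virtually $\ze^r$. It is amenable, so its $\ell^p$-homology in degree $0$ is nonzero, by Lemma \ref{basic}$(iii)$. Its regular representation is a direct summand of $V$. Thus $E^1_{r,0}\ne0$, and $H^r(\G,V)\ne0$.
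\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{lowgenus}]
Parts $(a)$ and $(c)$ are Theorems \ref{smallp} and \ref{allp}. Part $(b)$ follows from Theorem \ref{smallp} and Proposition \ref{top}.

If every component of a surface has genus at most $1$, then $\nu=r$. Theorem \ref{allp} then gives $r$-acyclicity for all $1<p<\infty$. The same conclusion holds for $S_{2,0}$, because $\Mod(S_{2,0})$ is an extension of $\Mod(S_{0,6})$ by the hyperelliptic involution \cite{FM}. For a surface as in the corollary, cutting along a nonempty multicurve leaves only components of genus at most $1$. Hence Proposition \ref{top} applies for every $1<p<\infty$.
\end{proof}

\end{document}
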